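\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\oX}{\mathring{X}}
\newcommand{\oPi}{\mathring{\Pi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\dlog}{dlog}
\newcommand\defn[1]{{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
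\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Symbolic powers, positroid varieties, and canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam proved that the ideal of a positroid variety is spanned by dual canonical basis elements. We find all subvarieties $Y$ of a flag variety $G/P$, and all $r\geq 1$, for which the $r$-th symbolic power of the ideal of $Y$ has this property. For irreducible $Y$ in a Grassmannian, the answer consists of the positroid varieties when $r=1$, and of the $321$-avoiding positroid varieties when $r\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}
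The homogeneous coordinate ring of a flag variety carries the dual canonical basis of Lusztig and Kashiwara. Call an ideal of this ring \defn{based} if it is spanned by part of that basis. Kashiwara's theorem on Demazure modules \cite{Kas} says that Schubert varieties have based ideals. Lam \cite[Theorem 5.5]{Lam} used the cyclic symmetry of $\Gr(k,n)$ to prove the same for every positroid variety $\Pi_f$, and observed that it fails for the divisor $\{\Delta_{13}=0\}\subset\Gr(2,4)$. In this paper we decide exactly which vanishing conditions, along arbitrary subvarieties and to arbitrary order, define based ideals.

For the Grassmannian the answer is as follows (Corollary \ref{cor:Gr}). Let $Y\subseteq\Gr(k,n)$ be irreducible, and let $\I(Y)^{(r)}$ be the ideal of functions vanishing to order at least $r$ along $Y$. Then $\I(Y)$ is based if and only if $Y$ is a positroid variety. For any fixed $r\geq2$, the ideal $\I(Y)^{(r)}$ is based if and only if $Y=\Pi_f$ and the affine permutation $f$ avoids the pattern $321$. Lam's theorem is the ``if'' direction for $r=1$.

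Our main result (Theorem \ref{thm:main}) gives the classification for every flag variety $G/P$ of a complex semisimple group, and allows several components with different multiplicities. Positroid varieties are replaced by projected Richardson varieties, and $321$-avoidance by the condition that two explicit nilpotent Lie algebras are abelian. Along the way we show that the zero set of any based ideal is a union of projected Richardson varieties (Theorem \ref{thm:reduced}). The corresponding statement for ordinary powers is false (Example \ref{ex:ordinary}).

There is no cyclic symmetry in general, and we work instead with leading terms. A short argument with quiver Hecke algebras shows that in a Marsh--Rietsch chart the dual canonical basis elements have distinct leading monomials for every order on the exponents (Theorem \ref{thm:chart}). We then use the standard Poisson structure to recognize when the order of vanishing along $Y$ can be read off from exponents. When it cannot, a three-term relation supplies an obstruction.

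Richardson varieties have been studied in relation to canonical bases in \cite{VY,BH,Fuj}. In simply-laced type, Ye \cite{Ye} recently identified the basis elements that do not vanish on their totally positive parts. Almousa, Gao, and Huang \cite{AGH} matched Lam's cyclic Demazure crystals with standard monomials. These works do not address the converse or higher order vanishing. Theorem \ref{thm:reduced} parallels the theorem of Knutson, Lam, and Speyer \cite{KLS2} that projected Richardson varieties are exactly the compatibly Frobenius split subvarieties. Leading terms of dual canonical bases for lexicographic orders were studied by Kaveh \cite{Kav} and by Fujita and Oya \cite{FO}. The property in Theorem \ref{thm:chart} was proved for theta functions by Cheung, Magee, Mandel, and Muller \cite{CMMM}, whose terminology we borrow; see also the questions in \cite{Qin}.

\section{The dual canonical basis of a flag variety}

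\subsection{The flag variety and its homogeneous coordinate ring}
Let $G$ be a simply connected complex semisimple group, with Dynkin vertex set $I$, Weyl group $W$, and opposite Borel subgroups $B=TU$ and $B_-=TU_-$. The Lie algebras of $G,T,U,U_-$ are $\fg,\ft,\fn,\fn_-$. Write $x_i(z)=\exp(zE_i)$ and $y_i(z)=\exp(zF_i)$. In the copy of $\SL_2$ attached to $i\in I$, put $\dot s_i(z)=\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ and $\dot s_i=\dot s_i(0)$. Then
\begin{equation}\label{eq:sl2}
\dot s_i(z)=x_i(z)\dot s_i=\dot s_i\,y_i(-z),\qquad y_i(t)=\dot s_i(1/t)\,\alpha_i^\vee(t)\,x_i(1/t).
\end{equation}
Multiplying the $\dot s_i$ along a reduced word lifts $w\in W$ to $\dot w\in G$.

Fix a dominant weight $\lambda\neq0$. Let $v_\lambda\in V(\lambda)$ be a highest weight vector and $P$ the stabilizer of its line. The homogeneous coordinate ring of $G/P\subseteq\mathbb P(V(\lambda))$ is
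$$
R=\bigoplus_{d\geq0}V(d\lambda)^*,
$$
where $h\in R_d$ takes the value $t_0^d\langle h,gv_{d\lambda}\rangle$ at the point $t_0gv_\lambda$ of the affine cone. For a closed subvariety $Y\subseteq G/P$, let $\I(Y)$ be its homogeneous ideal and $R(Y)=R/\I(Y)$. If $Y$ is irreducible, the \defn{symbolic power} $\I(Y)^{(r)}$ is spanned by the homogeneous elements that vanish to order at least $r$ at a general point of $Y$.

\subsection{Canonical bases}
Let $\bB$ be the canonical basis of $U_q(\fn_-)$. At $q=1$, the nonzero vectors $bv_{d\lambda}$ with $b\in\bB$ form the canonical basis of $V(d\lambda)$ \cite[Theorem 14.4.11]{Lus}. The dual bases, taken over all $d$, form the \defn{dual canonical basis} $\{H(b)\}$ of $R$. We suppress $d$ from the notation. An ideal $\fa$ is based exactly when it contains every $H(b)$ that occurs in the expansion of an element of $\fa$.

The canonical basis of $V(d\lambda)$ can equally be constructed from a lowest weight vector \cite[Proposition 21.1.2]{Lus}. Conjugation by $\dot w_0$ sends each $F_i$ to $-E_{i^*}$, for a diagram automorphism $i\mapsto i^*$. Hence $\dot w_0$ permutes the canonical basis up to sign, and it takes based ideals to based ideals.

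\subsection{Leading exponents}
An \defn{order} on $\Z^N$ will mean a translation invariant total order. Given an order, $\lead(h)$ is the least exponent of a nonzero Laurent polynomial $h$ in $t=(t_1,\ldots,t_N)$. For a linear map $a:\Z^N\to\Z$, let $\nu_a(h)$ be the least value of $a$ on the exponents of $h$. We abbreviate $\dlog t=\bigwedge_j dt_j/t_j$.

A family $\{h_b\}$ of Laurent polynomials is \defn{valuatively independent} if, for every order, its nonzero members have pairwise distinct leading exponents. We need three elementary lemmas.

\begin{lemma}\label{lem:lead}
Let $h=\sum c_bh_b$ be a nonempty finite combination, with nonzero coefficients, of nonzero members of a valuatively independent family.
\begin{enumerate}
\item We have $h\neq0$, and $\lead(h)=\min_b\lead(h_b)$ for every order.
\item We have $\nu_a(h)=\min_b\nu_a(h_b)$ for every $a$.
\item If $h$ is a Laurent monomial, then the sum has only one term.
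\end{enumerate}
\end{lemma}
\begin{proof}
The least of the exponents $\lead(h_b)$ occurs in only one $h_b$, which gives (1). For (2), use an order that compares values of $a$ first. For (3), apply (1) to an order and to its opposite. Every exponent of every $h_b$ then equals the exponent of $h$.
\end{proof}

\begin{lemma}\label{lem:change}
Suppose that $\C(t_1,\ldots,t_N)=\C(\tau_1,\ldots,\tau_N)$ and $\dlog t=c\dlog\tau$ with $c\in\C^*$. If a family of functions is Laurent in both systems and valuatively independent in $t$, then it is valuatively independent in $\tau$.
\end{lemma}
\begin{proof}
Fix an order on the $\tau$-exponents, and extend $\lead$ to a valuation $\nu$ of the field. Write $\nu(t_j)=(a_{j1},\ldots,a_{jN})$. Expressing $t_j$ as a quotient of polynomials in $\tau$, we see that $\partial\log t_j/\partial\log\tau_k-a_{jk}$ is zero or has positive value. Taking determinants gives $\det(a_{jk})=c\neq0$. So $m\mapsto\nu(t^m)$ is injective, and it pulls our order back to an order on the $t$-exponents. If $h$ has leading $t$-exponent $m$, then $\nu(h)=\nu(t^m)$.
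\end{proof}

\begin{lemma}\label{lem:pole}
Let $\nu$ be the order of vanishing along a prime divisor $E$ of a smooth variety with function field $\C(t_1,\ldots,t_N)$. If $\dlog t$ has a pole along $E$, then $\nu=\nu_a$ on Laurent polynomials, where $a(m)=\nu(t^m)$.
\end{lemma}
\begin{proof}
After an invertible monomial substitution, $\nu(t_j)=0$ for $j\geq2$. The pole is then simple, with residue $\nu(t_1)\dlog(t_2|_E,\ldots,t_N|_E)$. As the residue is nonzero, we have $\nu(t_1)\neq0$, and $t_2|_E,\ldots,t_N|_E$ are algebraically independent. So $\nu$ is zero on nonzero Laurent polynomials in $t_2,\ldots,t_N$. Now expand in powers of $t_1$.
\end{proof}

\subsection{Monomials in the Chevalley generators}
Fix a word $\bi=(i_1,\ldots,i_\ell)$ in $I$. For $m\in\Z_{\geq0}^\ell$, expand the product of divided powers
$$
F^{(m)}:=F_{i_1}^{(m_1)}\cdots F_{i_\ell}^{(m_\ell)}=\sum_{b\in\bB}c_b(m)\,b.
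$$
The coefficients $c_b(m)\in\Z[q,q^{-1}]$ are invariant under $q\mapsto q^{-1}$. The \defn{support} of $b$ is the finite set $\{m\mid c_b(m)\neq0\}$.

\begin{theorem}\label{thm:word}
Fix an order on $\Z^\ell$. For $b\in\bB$ with nonempty support, let $\mu(b)$ be the least element of the support. Then $c_b(\mu(b))=\pm1$, and $\mu(b)$ determines $b$.
\end{theorem}

We treat the simply-laced case first, in a stronger form that is suited to folding.

\subsection{Quiver Hecke algebras}
In this subsection $G$ is simply-laced. Let $\cH_n$ be the quiver Hecke algebra over $\C$ on $n$ strands. It is generated by orthogonal idempotents $e(\bj)$ for $\bj\in I^n$, by $n$ commuting dots, and by crossings $\psi_1,\ldots,\psi_{n-1}$. Choosing a reduced word for $\sigma\in S_n$ defines a product of crossings $\psi_\sigma$, and $\psi_\sigma e(\bj)=e(\sigma\bj)\psi_\sigma$. For $m\in\Z_{\geq0}^\ell$ with sum $n$, let $e(m)$ be the idempotent of the word $\bi^m=i_1^{m_1}\cdots i_\ell^{m_\ell}$. Put $S_m=\prod_jS_{m_j}\subseteq S_n$ and $m!=\prod_jm_j!$.

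We use the following facts. The first two are in \cite[Section 2]{KL}. The third is the categorification of the canonical basis due to Varagnolo--Vasserot \cite{VV} and Rouquier \cite{Rou}.
\begin{enumerate}
\item[(a)] The elements $\psi_\sigma e(\bj)g$, with $g$ a polynomial in the dots, span $\cH_n$. Changing the reduced word for $\sigma$ changes $\psi_\sigma e(\bj)$ by a combination of such elements with shorter permutations.
\item[(b)] The elements $\psi_\sigma e(m)g$ with $\sigma\in S_m$ span a tensor product $\cN_m$ of nilHecke algebras. It has a unique simple module on which the dots are nilpotent, and this module has dimension $m!$.
\item[(c)] The elements $b\in\bB$ of degree $n$ index pairwise nonisomorphic finite-dimensional simple $\cH_n$-modules $L_b$, on which the dots are nilpotent. We have $c_b(m)\in\Z_{\geq0}[q,q^{-1}]$ and $\dim e(m)L_b=m!\,c_b(m)|_{q=1}$.
\end{enumerate}

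\begin{proposition}\label{prop:KLR}
Let $\delta$ be a homomorphism from $\Z^\ell$ to a totally ordered abelian group. Suppose that $\delta$ is nonzero on every nonempty sum of vectors $\mathbf e_k-\mathbf e_j$ with $j<k$ and $i_j=i_k$. If $b$ has nonempty support, then $\delta$ is minimized on the support at a unique point $m$. Moreover $c_b(m)=1$, and $m$ determines $b$.
\end{proposition}
\begin{proof}
Let $n$ be the degree of $b$, and let $\delta_0$ be the minimum in question. Let $K\subseteq\cH_n$ be the two-sided ideal generated by the $e(m'')$ with $\delta(m'')<\delta_0$. By (c), $K$ annihilates $L_b$. We claim that whenever $m,m'$ have sum $n$ and $\delta(m)=\delta(m')=\delta_0$, we have
\begin{equation}\label{eq:corner}
e(m')\,\cH_n\,e(m)\subseteq\begin{cases}\cN_m+K&\text{if }m=m',\\ K&\text{if }m\neq m'.\end{cases}
\end{equation}

We check this for the elements $e(m')\psi_\sigma e(m)g$ by induction on the length of $\sigma$. We may assume $\sigma\bi^m=\bi^{m'}$. Let $\beta,\beta':\{1,\ldots,n\}\to\{1,\ldots,\ell\}$ be the weakly increasing maps whose fibers have sizes $m$ and $m'$. Thus $i_{\beta(p)}=i_{\beta'(\sigma p)}$ for all $p$. Define
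$$
\beta^-(p)=\min\{\beta(p),\beta'(\sigma p)\},\qquad\beta^+(p)=\max\{\beta(p),\beta'(\sigma p)\},
$$
and let $m^\pm$ record the sizes of the fibers of $\beta^\pm$. Then $m^++m^-=m+m'$.

If $\beta^+=\beta^-$, then $m=m'$ and $\sigma\in S_m$, so our element lies in $\cN_m$. Otherwise the hypothesis applies to $m^+-m^-$, and $\delta(m^+)\neq\delta(m^-)$. These two values add up to $2\delta_0$, so we can fix a sign with $\delta(m^\pm)<\delta_0$. Let $\sigma''$ be the permutation that sorts the positions by the value of $\beta^\pm$, keeping ties in their original order. Then $\sigma''\bi^m=\bi^{m^\pm}$. If $p<p'$ and $\sigma p<\sigma p'$, then $\beta^\pm(p)\leq\beta^\pm(p')$. So every inversion of $\sigma''$ is an inversion of $\sigma$, and $\sigma=\sigma'\sigma''$ with lengths adding. By (a), $\psi_\sigma e(m)$ agrees up to shorter terms with
$$
\psi_{\sigma'}\psi_{\sigma''}e(m)=\psi_{\sigma'}\,e(m^\pm)\,\psi_{\sigma''}\in K.
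$$
This proves \eqref{eq:corner}.

Let $m$ minimize $\delta$ on the support of $b$. Since $L_b$ is simple, $L_b=\cH_ne(m)L_b$. So \eqref{eq:corner} gives $e(m')L_b=0$ for every other $m'$ with $\delta(m')=\delta_0$, and $m$ is unique. The space $e(m)L_b$ is a simple module over $e(m)(\cH_n/K)e(m)$, and this algebra is a quotient of $\cN_m$ by \eqref{eq:corner}. Hence $e(m)L_b$ is the module in (b). By (c), $c_b(m)$ is a power of $q$, and by invariance it is $1$. Finally, a simple $\cH_n$-module $L$ with $e(m)L\neq0$ is determined by the $e(m)\cH_ne(m)$-module $e(m)L$. We have just described the latter in terms of $m$ alone.
\end{proof}

\subsection{Proof of Theorem \ref{thm:word}}
We recall Lusztig's construction of $\bB$ by folding \cite[Chapters 12--14]{Lus}. The set $I$ is the set of orbits of an automorphism of a simply-laced diagram, with no edge inside an orbit. There is a bijection $b\mapsto\tilde b$ from $\bB$ to the fixed elements of the canonical basis of that diagram. Form a word $\tilde\bi$ by replacing each letter $i_j$ by a block that lists its orbit, and form $\tilde m$ by repeating $m_j$ along the $j$-th block. Then the coefficient of $q^k$ in $c_b(m)$ is, up to sign, the trace of an operator of finite order on a vector space. The dimension of that space is the coefficient of $q^k$ in $c_{\tilde b}(\tilde m)$. In particular,
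\begin{equation}\label{eq:fold}
c_{\tilde b}(\tilde m)=0\implies c_b(m)=0,\qquad c_{\tilde b}(\tilde m)=1\implies c_b(m)=\pm1.
\end{equation}

Extend the given order to $\Q^\ell$. Let $\delta$ send an exponent vector for $\tilde\bi$ to the vector in $\Q^\ell$ of its averages over the blocks. The hypothesis of Proposition \ref{prop:KLR} holds, because the functional $\sum_jjm_j$ is positive on the image of each vector named there.

If $b$ has nonempty support, then so does $\tilde b$, and $\delta$ has a unique minimizer on the support of $\tilde b$. The generators in a block commute, so the automorphism preserves this support. It also preserves $\delta$. The minimizer is therefore fixed, and has the form $\tilde m$. By \eqref{eq:fold}, we get $\mu(b)=m$ and $c_b(m)=\pm1$. Since $\tilde m$ determines $\tilde b$, the theorem follows. \qed

\section{Projected Richardson varieties and positroid varieties}

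\subsection{Projected Richardson varieties}
We refer to \cite{KLS2} for the facts in this subsection. The open Richardson variety $\oX_{u,w}=(B_-uB\cap BwB)/B$ is nonempty exactly when $u\leq w$. It is then smooth and irreducible, and its closure contains $\oX_{u',w}$ for $u\leq u'\leq w$.

Let $W^P$ be the set of minimal representatives of $W/W_P$. For $w\in W^P$, the projection $BwB/B\to BwP/P$ is an isomorphism. Let $\oPi_{u,w}$ be the image of $\oX_{u,w}$. Then
$$
G/P=\bigsqcup_{w\in W^P,\ u\leq w}\oPi_{u,w}.
$$
The closures $\Pi_{u,w}$ of these strata are the \defn{projected Richardson varieties}. For example, $X_w:=\Pi_{e,w}$ is a Schubert variety.

Let $x\in W_P$ be such that $ux$ is the longest element of $uW_P$. The variety $\oX_{ux,wx}$ also projects onto $\oPi_{u,w}$ \cite[Section 3]{KLS2}. Therefore
\begin{equation}\label{eq:star}
\dot w_0\,\oPi_{u,w}=\oPi_{u^*,w^*},\qquad\text{where }u^*=w_0wx\text{ and }w^*=w_0ux.
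\end{equation}
Note that $u^*$ depends on both $u$ and $w$.

\subsection{Commutative elements}
The inversions of $u\in W$ are the roots $\alpha>0$ with $u^{-1}\alpha<0$. The element $u$ is \defn{commutative} if no two of its inversions add up to a root. Equivalently, the Lie algebra $\fn_-\cap\Ad_{\dot u}\fn$ is abelian. In the symmetric group, the commutative elements are the $321$-avoiding permutations.

\begin{definition}
The variety $\Pi_{u,w}$ is \defn{abelian} if both $u$ and $u^*$ are commutative.
\end{definition}

When $P=B$, this asks that $u$ and $w_0w$ be commutative. Commutative elements were studied by Fan and Stembridge \cite{FS} and by Cellini and Papi \cite{CP}. The next lemma comes from that work, and we include a proof.

\begin{lemma}\label{lem:iji}
If $u$ is not commutative, then some reduced word for $u$ has three consecutive letters $i,j,i$ with $\langle\alpha_i,\alpha_j^\vee\rangle=-1$.
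\end{lemma}
\begin{proof}
We may assume that every proper consecutive subword of every reduced word for $u$ gives a commutative element. List the inversions $\beta_1,\ldots,\beta_c$ in the order given by a reduced word. Then $\{\beta_1,\beta_c\}$ is the only pair whose sum is a root. That sum is an inversion, so $c\geq3$. The first two letters $i,j$ do not commute, since otherwise we could interchange $\beta_1$ and $\beta_2$.

Suppose that $\beta_c$ is not in the span of $\alpha_i$ and $\alpha_j$. The vector $\eta=\beta_2-\beta_1=s_i\alpha_j-\alpha_i$ is a positive root in that span. It is not an inversion, because $\eta+\beta_1$ is a root and $\eta\neq\beta_c$. The root vector $e_{\beta_c}$ commutes with $e_{\beta_2}$. It does not commute with $e_{\beta_1}$, which is proportional to $[e_{-\eta},e_{\beta_2}]$. Hence $\beta_c-\eta$ is a root, necessarily positive. Since $\beta_c$ is an inversion and $\eta$ is not, $\beta_c-\eta$ is an inversion. But its sum with $\beta_2$ is the root $\beta_1+\beta_c$, a contradiction.

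So $\beta_1$ and $\beta_c$ are inversions of the maximal prefix of $u$ in $\langle s_i,s_j\rangle$, and $u$ equals this prefix. If $c\geq4$, the word contains both $i,j,i$ and $j,i,j$, and one of the two Cartan integers is $-1$. If $c=3$, then $\beta_1+\beta_3=-\langle\alpha_i,\alpha_j^\vee\rangle\beta_2$ is a root, so $\langle\alpha_i,\alpha_j^\vee\rangle=-1$.
\end{proof}

\subsection{Positroid varieties}
Take $G=\SL_n$ and $\lambda=\omega_k$, so that $G/P=\Gr(k,n)$. A point is represented by a $k\times n$ matrix, whose columns $v_i$ we index periodically by $\Z$. Its bounded affine permutation is
$$
f(i)=\min\{j\geq i\mid v_i\in\mathrm{span}(v_{i+1},\ldots,v_j)\}.
$$
It satisfies $i\leq f(i)\leq i+n$ and $f(i+n)=f(i)+n$. The \defn{positroid variety} $\Pi_f$ is the closure of the set of points with a given $f$. By \cite[Theorem 5.9]{KLS}, positroid varieties are the projected Richardson varieties of $\Gr(k,n)$. Explicitly, $\Pi_{u,w}=\Pi_f$, where $f(w(i))=u(i)+n$ for $i\leq k$ and $f(w(i))=u(i)$ for $i>k$.

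We say that $f$ is \defn{$321$-avoiding} if there are no integers $a<b<c$ with $f(a)>f(b)>f(c)$.

\begin{lemma}\label{lem:321}
The variety $\Pi_f$ is abelian if and only if $f$ is $321$-avoiding.
\end{lemma}
\begin{proof}
At the positions $w(1)-n<\cdots<w(k)-n<w(k+1)<\cdots<w(n)$, the values of $f$ are $u(1),\ldots,u(n)$. So $u$ contains $321$ exactly when $f$ has a $321$-pattern with values in $[1,n]$. Reversing the columns replaces $f$ by $i\mapsto n+1-f^{-1}(n+1-i)$. By \eqref{eq:star}, $u^*$ therefore contains $321$ exactly when $f$ has a $321$-pattern with positions in $[1,n]$.

Translate an arbitrary $321$-pattern $a<b<c$ by a multiple of $n$ so that $1\leq a\leq n$. Either $c\leq n$, or else $n<f(c)<f(a)\leq2n$. Thus every pattern has a translate of one of the two kinds.
\end{proof}

\subsection{Charts}\label{sec:charts}
We return to a general $G/P$. Fix $u\leq w$ with $w\in W^P$, and a reduced word $(i_1,\ldots,i_\ell)$ for $w$. The products $\dot w(z)=\dot s_{i_1}(z_1)\cdots\dot s_{i_\ell}(z_\ell)$ identify $\C^\ell$ with $(U\cap\dot wU_-\dot w^{-1})\dot w$, and hence with $BwP/P$. We write points of the cone over this cell as $z_0\dot w(z)v_\lambda$. The function $z_0$ is the coefficient of $\dot wv_\lambda$, so it lies in $R(X_w)_1$, and
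\begin{equation}\label{eq:cell}
R(X_w)[z_0^{-1}]=\C[z_0^{\pm1},z_1,\ldots,z_\ell].
\end{equation}

For $J^+\subseteq\{1,\ldots,\ell\}$, let $u_k$ be the ordered product of the $s_{i_j}$ with $j\in J^+$ and $j\leq k$. There is a unique $J^+$ such that $u_\ell=u$ and $u_{k-1}s_{i_k}>u_{k-1}$ for all $k$ \cite[Lemma 3.5]{MR}. Let $J$ be its complement, and put
$$
g_j=y_{i_j}(t_j)\quad(j\in J,\ t_j\in\C^*),\qquad g_j=\dot s_{i_j}(p_j)\quad(j\in J^+,\ p_j\in\C).
$$
We write $t=(t_j)_{j\in J}$ and $p=(p_j)_{j\in J^+}$. When $p=0$, we have $g_1\cdots g_k\in U_-\dot u_k$, and $t\mapsto g_1\cdots g_\ell B$ is an isomorphism onto a dense open subset of $\oX_{u,w}$ \cite[Proposition 5.2]{MR}. In this case we call $(t_0,t)\mapsto t_0g_1\cdots g_\ell v_\lambda$ the \defn{Marsh--Rietsch chart} of $\Pi_{u,w}$. It embeds $R(\Pi_{u,w})$ in $\C[t_0,t]$.

We now compare $(t,p)$ with $z$. Set $t_j=1$ for $j\in J^+$. Define $\gamma_k\in T$ by $\gamma_0=1$ and $\gamma_k=s_{i_k}(\gamma_{k-1})\alpha_{i_k}^\vee(t_k)$. Define Laurent monomials in $t$ by
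$$
\phi_{k,i}=\omega_i(\gamma_k)^{-1},\qquad\rho_k=\alpha_{i_k}(\gamma_{k-1})/t_k,\qquad\phi=\prod_{i\in I}\phi_{\ell,i}.
$$
The $\phi_{k,i}$ are the chamber minors of \cite{MR}. From $s_i\omega_i=\omega_i-\alpha_i$ we get
\begin{equation}\label{eq:phi}
\phi_{k,i_k}=\rho_k\,\phi_{k-1,i_k},\qquad\phi_{k,i}=\phi_{k-1,i}\quad(i\neq i_k).
\end{equation}
In particular $\phi=\rho_1\cdots\rho_\ell$. Expanding $\alpha_{i_k}$ in fundamental weights gives
\begin{equation}\label{eq:phiplus}
\phi_{k,i_k}\,\phi_{k-1,i_k}=\prod_{i\neq i_k}\phi_{k,i}^{-\langle\alpha_{i_k},\alpha_i^\vee\rangle}\qquad(k\in J^+).
\end{equation}
For $g\in G$, let $D_i(g)$ be the coefficient of $v_{\omega_i}$ in $gv_{\omega_i}$, and let $D=\prod_iD_i$.

\begin{lemma}\label{lem:z}
We have $g_1\cdots g_k\in\dot s_{i_1}(z_1)\cdots\dot s_{i_k}(z_k)\gamma_kU$ for all $k$, where
$$
z_k=\rho_k+\zeta_k\quad(k\in J),\qquad z_k=\rho_kp_k+\zeta_k\quad(k\in J^+),
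$$
and $\zeta_k$ is a polynomial in the $t_j^{\pm1}$ and $p_j$ with $1\leq j<k$. Consequently $z_0=t_0\lambda(\gamma_\ell)$, and
\begin{equation}\label{eq:form}
\frac{dz_0}{z_0}\wedge\frac{dz_1\wedge\cdots\wedge dz_\ell}{D(\dot w(z))}=\pm\dlog(t_0,t)\wedge\frac{\bigwedge_jdp_j}{D(g_1\cdots g_\ell)}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $k$, and put $i=i_k$. The element of $\gamma_{k-1}U$ left over from the previous step can be written as $x_i(\zeta_k)\gamma_{k-1}x'$, with $x'$ in the unipotent radical of the minimal parabolic subgroup $P_i$. That radical is normalized by $g_k$. By \eqref{eq:sl2}, we have $g_k\in\dot s_i(a)\alpha_i^\vee(t_k)U$, where $a$ is $1/t_k$ or $p_k$. The formulas for $z_k$ now follow from
$$
x_i(\zeta)\,\gamma\,\dot s_i(a)=\dot s_i(\zeta+\alpha_i(\gamma)a)\,s_i(\gamma)\qquad(\gamma\in T).
$$
They are triangular, so $dz_1\wedge\cdots\wedge dz_\ell=\pm\phi\,\dlog t\wedge\bigwedge_jdp_j$. Also $D(\dot w(z))=\phi\,D(g_1\cdots g_\ell)$.
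\end{proof}

For $u=e$ we have $D(g_1\cdots g_\ell)=1$. So the left side of \eqref{eq:form} is, up to sign, the form $\dlog$ of the Marsh--Rietsch chart of $X_w$.

\subsection{The dual canonical basis on a chart}
In this subsection $p=0$.

\begin{theorem}\label{thm:chart}
The restrictions of the $H(b)$ to the Marsh--Rietsch chart of $\Pi_{u,w}$ form a valuatively independent family.
\end{theorem}

The following is a form of \cite[Lemma 11.8]{MR}. We give a proof that works in all types.

\begin{lemma}\label{lem:fixed}
For $j\in J^+$, the group $x_{i_j}(\C)$ fixes the flag $g_{j+1}\cdots g_\ell B$.
\end{lemma}
\begin{proof}
Put $i=i_j$. We show by induction on $k\geq j$ that $g_{j+1}\cdots g_kB$ is fixed, the case $k=j$ being clear. Let $g=g_{j+1}\cdots g_{k-1}$ and $v=u_j^{-1}u_{k-1}$. By the choice of $J^+$, we have $g\in U_-\dot v$ and $v<vs_{i_k}<s_ivs_{i_k}$.

The projective line $gP_{i_k}/B$ contains the fixed point $gB$, so it is stable under $x_i(\C)$. Its point $g\dot s_{i_k}B$ lies in $B_-vs_{i_k}B/B$, and all its other points lie in $B_-vB/B$. Now
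$$
x_i(\C)\,B_-vs_{i_k}B\subseteq B_-vs_{i_k}B\,\cup\,B_-s_ivs_{i_k}B,
$$
which is disjoint from $B_-vB$. So $g\dot s_{i_k}B$ is a second fixed point. A unipotent group with two fixed points on $\mathbb P^1$ acts trivially, so $gg_kB$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chart}]
The exponent of $t_0$ is the degree. We may therefore fix a degree $d$ and an order on $\Z^J$. Put $v=v_{d\lambda}$. For $j\in J^+$ and $m\in\Z^\ell$, define
$$
\epsilon_j(m)=\Big\langle d\lambda-\sum_{k>j}m_k\alpha_{i_k},\ \alpha_{i_j}^\vee\Big\rangle-m_j.
$$
The affine map $m\mapsto(\epsilon(m),m|_J)$ is a bijection from $\Z^\ell$ to $\Z^{J^+}\times\Z^J$. We claim that
\begin{equation}\label{eq:expand}
g_j\cdots g_\ell v=\sum\ \prod_{k\in J,\,k\geq j}t_k^{m_k}\cdot F_{i_j}^{(m_j)}\cdots F_{i_\ell}^{(m_\ell)}v,
\end{equation}
summed over the $m_j,\ldots,m_\ell\geq0$ such that $\epsilon_k(m)=0$ for all $k\in J^+$ with $k\geq j$. Different terms carry different monomials in $t$.

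We prove \eqref{eq:expand} by descending induction. The step is clear for $j\in J$. For $j\in J^+$, Lemma \ref{lem:fixed} shows that $E_{i_j}$ kills $g_{j+1}\cdots g_\ell v$, and so kills each of its coefficients $\eta$. If $\eta\neq0$ has $\alpha_{i_j}^\vee$-weight $a$, then $a\geq0$ and $\dot s_{i_j}\eta=F_{i_j}^{(a)}\eta$. This completes the induction. It also shows that $F_{i_j}^{(m_j)}\eta=0$ for $m_j>a$.

Order $\Z^{J^+}$ lexicographically, starting from the largest index. The last observation, applied to the largest $j$ with $\epsilon_j(m)\neq0$, gives
\begin{equation}\label{eq:face}
F^{(m)}v\neq0\implies\epsilon(m)\geq0.
\end{equation}
Now order $\Z^\ell$ by comparing $\epsilon(m)$ first and $m|_J$ second. By \eqref{eq:expand}, $H(b)$ restricts to
$$
t_0^d\sum_{\epsilon(m)=0}c_b(m)|_{q=1}\ t^{m|_J}.
$$
Suppose this is nonzero, and let $\mu=\mu(b)$ be as in Theorem \ref{thm:word}. Then $\epsilon(\mu)\leq0$ by minimality. Also $\langle H(b),F^{(\mu)}v\rangle=\pm1$, so $\epsilon(\mu)=0$ by \eqref{eq:face}. The leading exponent of the restriction is therefore $(d,\mu|_J)$. This determines $\mu$, and hence $b$.
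\end{proof}

\section{Based ideals}

\subsection{The classification}

\begin{theorem}\label{thm:reduced}\
\begin{enumerate}
\item The ideal of every projected Richardson variety is based.
\item The zero set of a based ideal either contains $\Pi_{u,w}$ or is disjoint from $\oPi_{u,w}$.
\end{enumerate}
Thus a closed subvariety of $G/P$ has a based ideal if and only if it is a union of projected Richardson varieties.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $Y_1,\ldots,Y_s\subseteq G/P$ be irreducible closed subvarieties, none contained in another, and let $r_1,\ldots,r_s\geq1$. The ideal
$$
\I(Y_1)^{(r_1)}\cap\cdots\cap\I(Y_s)^{(r_s)}
$$
is based if and only if every $Y_j$ is a projected Richardson variety and every $Y_j$ with $r_j\geq2$ is abelian.
\end{theorem}

In particular, if one symbolic power beyond the first is based, then all of them are. Lemma \ref{lem:321} gives the following special case.

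\begin{cor}\label{cor:Gr}
Let $Y\subseteq\Gr(k,n)$ be irreducible and closed, and let $r\geq1$. Then $\I(Y)^{(r)}$ is based if and only if $Y$ is a positroid variety $\Pi_f$ and either $r=1$ or $f$ is $321$-avoiding.
\end{cor}

\begin{remark}
The annihilator of $\I(\Pi_f)_d$ in $V(d\omega_k)$ is Lam's cyclic Demazure module $V_f(d\omega_k)$. Vanishing to order $r$ can be tested by differentiating along $\fg$. So the annihilator of $\I(\Pi_f)^{(r)}_d$ is $U_{\leq r-1}(\fg)\,V_f(d\omega_k)$, where $U_{\leq r-1}(\fg)$ is spanned by products of at most $r-1$ elements of $\fg$. For fixed $r\geq2$, these spaces are spanned by canonical basis vectors for all $d$ exactly when $f$ is $321$-avoiding.
\end{remark}

\begin{example}
Schubert and Richardson varieties in $\Gr(k,n)$ are the $\Pi_{u,w}$ with $u,w\in W^P$. In this case $f$ is increasing on $\{w(1),\ldots,w(k)\}+n\Z$ and on its complement, so it avoids $321$. All symbolic powers of these ideals are based.
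\end{example}

\begin{example}
For the point $Y=\Pi_{e,e}$ of $G/P$, the element $u^*$ is the longest element of $W^P$. So $\I(Y)^{(2)}$ is based exactly when the unipotent radical of $P$ is abelian.
\end{example}

The next two examples use the description of the dual canonical basis in degree two \cite[Theorems 2.1(2) and 3.1]{Lam}. For $n=2k$, the product $\Delta_A\Delta_{A^c}$ is the sum of the basis elements indexed by the noncrossing matchings that pair $A$ with $A^c$.

\begin{example}
Take $f=[5,4,3,6]$, which contains $321$. Then $\Pi_f\subset\Gr(2,4)$ is the line on which only $\Delta_{12}$ and $\Delta_{14}$ survive. The product $\Delta_{13}\Delta_{24}$ vanishes to order two. It is the sum of the basis elements $\Delta_{12}\Delta_{34}$ and $\Delta_{14}\Delta_{23}$, each of which vanishes only to order one.
\end{example}

Symbolic powers cannot be replaced by ordinary powers in Corollary \ref{cor:Gr}.

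\begin{example}\label{ex:ordinary}
Take $f=[3,8,4,6,9,10,13,15]$ in $\Gr(4,8)$. It is increasing on the positions congruent to $2,7,8$ and on the remaining positions, so it avoids $321$. A general point of $\Pi_f$ is a configuration in $\mathbb P^3$ in which $v_3$ and $v_4$ coincide, and the lines $v_1v_2$ and $v_5v_6$ pass through this point. The products $\Delta_A\Delta_{A^c}$ with both factors in $\I(\Pi_f)$ are, up to sign,
$$
\Delta_{1256}\Delta_{3478}\quad\text{and}\quad\det(v_1,v_2,v_a,v_b)\det(v_5,v_6,v_{a'},v_{b'}),
$$
where $\{a,a'\}=\{3,4\}$ and $\{b,b'\}=\{7,8\}$. They span the part of $\I(\Pi_f)^2$ that is linear in each column, and all are fixed by the column permutation $(15)(26)(34)(78)$. The basis element $\Delta_{1234}\Delta_{5678}$, indexed by the matching $\{18,27,36,45\}$, occurs in $\Delta_{1256}\Delta_{3478}$. The permutation sends it to $\Delta_{3456}\Delta_{1278}$, so it does not lie in $\I(\Pi_f)^2$. Thus $\I(\Pi_f)^2$ is not based.
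\end{example}

\subsection{Proof of Theorem \ref{thm:reduced}}
By Theorem \ref{thm:chart} and Lemma \ref{lem:lead}(1), the nonzero restrictions of the $H(b)$ to $\Pi_{u,w}$ are linearly independent. This is (1).

For (2), we use the notation of Section \ref{sec:charts} with $p=0$. Since $g_1\cdots g_k\in U_-\dot u_k$, Lemma \ref{lem:z} shows that $\phi_{k,i}$ is the coefficient of $\dot u_kv_{\omega_i}$ in $\dot s_{i_1}(z_1)\cdots\dot s_{i_k}(z_k)v_{\omega_i}$. So $\phi_{k,i}$ is the restriction of a polynomial in $z$. For $k=\ell$ this polynomial has no zeros on $\oPi_{u,w}$, because $\dot w(z)\in B_-uB$ there. Hence $\phi$ extends to a unit on $\oPi_{u,w}$.

Let $A\subseteq\C[t_0^{\pm1},t^{\pm1}]$ be the algebra generated by $z_0^{\pm1},z_1,\ldots,z_\ell$ and $\phi^{-1}$. Order exponents lexicographically, starting from the largest index. Let $S$ be the monoid of leading exponents of nonzero elements of $A$. We claim that $S$ is the whole lattice $\Z^{\{0\}\cup J}$.

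We show by descending induction on $k$ that each $\lead(\phi_{k,i})$ is invertible in $S$. Note that the summands of an invertible element of $S$ are invertible. The case $k=\ell$ then holds because $\phi^{-1}\in A$. In passing from $k$ to $k-1$, only $i=i_k$ needs attention. If $k\in J^+$, use \eqref{eq:phiplus}. If $k\in J$, then $t_k$ has exponent $-1$ in $\rho_k$, while $\zeta_k$ involves only earlier variables. So $\lead(z_k)=\lead(\rho_k)$, and \eqref{eq:phi} gives
$$
\lead(\phi_{k-1,i_k})+\lead(z_k)=\lead(\phi_{k,i_k}).
$$
This completes the induction. For $k\in J$, the monomial $\phi_{k,i_k}$ is $t_k^{-1}$ times a monomial in earlier variables. The exponents of these monomials and of $z_0$ therefore generate the lattice, which proves the claim.

Now let $\fa$ be a based ideal whose zero set does not contain $\Pi_{u,w}$. Choose $H(b)\in\fa$ with nonzero restriction. By the claim, there is $a\in A$ with $\lead(aH(b))=0$. By \eqref{eq:cell}, we can choose $M=\phi^ez_0^d$ so that both $M$ and $Ma$ are restrictions of elements of $R$. Say $Ma$ is the restriction of $h$.

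Since $M$ is a monomial, Lemma \ref{lem:lead}(3) shows that it is proportional to the restriction of some $H(b')$. The restriction of $hH(b)$ has the same leading exponent as $M$. By Lemma \ref{lem:lead}(1), $H(b')$ occurs in $hH(b)$, so $H(b')\in\fa$. But $H(b')$ has no zeros on $\oPi_{u,w}$, because $\phi$ and $z_0$ have none. This proves (2).

The final assertion follows, since intersections of based ideals are based. \qed

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}
By Theorem \ref{thm:reduced}(1), it is enough to show that $\I(\Pi)^{(r)}$ is based when $\Pi=\Pi_{u,w}$ is abelian of codimension $c\geq1$. Let $\J$ be the ideal sheaf of $\Pi$. In this subsection, $(t_0,t_1,\ldots,t_N)$ is a Marsh--Rietsch chart of $G/P$ itself, for which $J^+=\emptyset$. We will apply Lemma \ref{lem:pole} to the blowup of $\Pi$. The use of conormal Lie algebras to study blowups of Poisson varieties goes back to Polishchuk \cite{Pol}.

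Choose root vectors with $(e_\alpha,e_{-\alpha})=1$ for the Killing form, and let $\varrho=\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}$. The action of $\fg$ turns $\varrho$ into the standard Poisson bivector $\pi$ on $G/P$. Goodearl and Yakimov \cite{GY} proved that the $T$-orbits of symplectic leaves of $\pi$ are exactly the strata $\oPi_{u,w}$. In particular, $\J$ is stable under $\ft$ and under Poisson bracket with any local function.

\begin{lemma}\label{lem:conormal}
We have $\{\J,\J\}\subseteq\J^2$ near every point of $\oPi_{u,w}$.
\end{lemma}
\begin{proof}
Let $x=gP$ with $gB\in\oX_{u,w}$, and let $\fp_x$ be the Lie algebra of the stabilizer of $x$. The Killing form identifies the cotangent space at $x$ with the nilradical $\fp_x^\perp$ of $\fp_x$. For $a\in\fg$, let $a_+$ and $a_-$ be its components in $\fn$ and $\fn_-$. Then $\pi(a,a')=(a_--a_+,a')$ for $a,a'\in\fp_x^\perp$.

Let $a$ be the differential at $x$ of some $h\in\J$. Since $\J$ is $\ft$-stable, $a=a_++a_-$. Since $\J$ is a Poisson ideal, $a_--a_+\in\fp_x$. Thus
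\begin{equation}\label{eq:conormal}
a_+,\,a_-\in\fp_x\qquad\text{and}\qquad a_++a_-\in\fp_x^\perp.
\end{equation}
Because $g\in BwB$ and $w\in W^P$, we have $\fn\cap\fp_x\subseteq\Ad_g\fn$. Also $\fp_x^\perp\subseteq\Ad_g\fn$. So \eqref{eq:conormal} forces $a_-\in\fn_-\cap\Ad_g\fn$. This subalgebra is conjugate to $\fn_-\cap\Ad_{\dot u}\fn$, which is abelian. Conditions \eqref{eq:conormal} are preserved when we translate $x$ and $a$ by $\dot w_0$. By \eqref{eq:star} and the commutativity of $u^*$, it follows that $a_+$ also lies in an abelian subalgebra depending only on $x$.

Now let $h,h'\in\J$ have differentials $a,a'$ at $x$. For $\xi\in\fg$ we have
$$
\xi\{h,h'\}=\{\xi h,h'\}+\{h,\xi h'\}+(\mathcal L_\xi\pi)(dh,dh').
$$
The first two terms lie in $\J$. The bivector $\mathcal L_\xi\pi$ is, up to sign, the image of $\mathrm{ad}_\xi\varrho$. So the value of the third term at $x$ is, up to sign,
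$$
\big(\xi,\ [a_--a_+,a']+[a,a'_--a'_+]\big)=2\big(\xi,\ [a_-,a'_-]-[a_+,a'_+]\big)=0.
$$
Hence $\{h,h'\}$ and its differential vanish along the smooth variety $\oPi_{u,w}$.
\end{proof}

\begin{lemma}\label{lem:pfaffian}
For some $m\geq0$ and $\xi_1,\ldots,\xi_{N-2m}\in\ft$, the polyvector field $\pi^m\wedge\xi_1\wedge\cdots\wedge\xi_{N-2m}$ is a nonzero constant multiple of $\bigwedge_{j=1}^Nt_j\,\partial/\partial t_j$.
\end{lemma}
\begin{proof}
We first recall why $\pi$ has constant coefficients in the frame $t_j\,\partial/\partial t_j$. The difference of the right and left translates of $\varrho$ makes $G$ a Poisson group. This structure is $T\times T$-invariant, and $G\to G/P$ is a Poisson map. Each $y_i(\C)T$ is a Poisson subgroup. Its open subset $y_i(\C^*)T\cong\C^*\times T$ is a torus on which $T\times T$ acts transitively by translations, so the bivector there is translation invariant. Multiplication induces a surjective homomorphism from the product of these tori to the torus with coordinates $t_1,\ldots,t_N$. This map is Poisson, so $\pi$ is translation invariant as well.

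The vector fields from $\ft$ also have constant coefficients. Since the open stratum is a $T$-orbit of leaves, they span the tangent space together with the image of $\pi$. Let $2m$ be the rank of $\pi$ on the torus, and choose the $\xi_j$ to span a complement to its image.
\end{proof}

Take local coordinates $h_1,\ldots,h_N$ at a point of $\oPi_{u,w}$, with $\J=(h_1,\ldots,h_c)$. Let $\Phi$ be the pairing of the polyvector field of Lemma \ref{lem:pfaffian} with $dh_1\wedge\cdots\wedge dh_N$. It is a linear combination of products of factors $\{h_j,h_k\}$ and $\xi h_j$ with $\xi\in\ft$, and each $h_j$ appears once in each product. By Lemma \ref{lem:conormal} and the stability of $\J$, we get $\Phi\in\J^c$. Up to a nonzero constant,
$$
\dlog(t_1,\ldots,t_N)=\frac{dh_1\wedge\cdots\wedge dh_N}{\Phi}.
$$
Blow up $\Pi$ near our point. The numerator vanishes to order $c-1$ along the exceptional divisor, and $\Phi$ vanishes to order at least $c$. So the form has a pole, and Lemma \ref{lem:pole} applies to the order of vanishing along $\Pi$.

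The coordinate $t_0$ is the coefficient of $v_\lambda$, so it is an element of $R_1$. For $h\in R_d$, the function $h/t_0^d$ is a polynomial in $t_1,\ldots,t_N$. The order of vanishing of a homogeneous $h$ along $\Pi$ is therefore $\nu_a(h)$, for a fixed linear map $a:\Z^{N+1}\to\Z$. By Theorem \ref{thm:chart} and Lemma \ref{lem:lead}(2), this is the least order of vanishing of a basis element occurring in $h$. Hence $\I(\Pi)^{(r)}$ is based for every $r$. \qed

\subsection{Proof of Theorem \ref{thm:main}: necessity}
Suppose that $\fa=\bigcap_j\I(Y_j)^{(r_j)}$ is based. By Theorem \ref{thm:reduced}(2), each $Y_j$ is a projected Richardson variety. Suppose for a contradiction that $Y_1=\Pi_{u,w}$ is not abelian and that $r=r_1\geq2$. Translating by $\dot w_0$ if necessary, we may assume that $u$ is not commutative. By Lemma \ref{lem:iji}, there is a reduced word $(j_1,\ldots,j_c)$ for $u$ with
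$$
(j_{k-1},j_k,j_{k+1})=(i,i',i),\qquad\langle\alpha_i,\alpha_{i'}^\vee\rangle=-1.
$$
We will build a chart of $X_w$ adapted to these three letters. We use the notation of Section \ref{sec:charts}, now with $p$ variable.

\medskip\noindent{\it Step 1: an open subset of $X_w$.}
By Lemma \ref{lem:z}, the map $(t,p)\mapsto z$ from $(\C^*)^J\times\C^{J^+}$ to $\C^\ell$ is injective. It is therefore an open embedding. Let $\cU\subseteq BwP/P$ be its image. As $\cU$ is affine, it is the nonvanishing locus of a polynomial $M_0(z)$. Being a unit on $\cU$, this polynomial is a Laurent monomial in $t$, up to a scalar. By \eqref{eq:cell}, for large $d$ the monomial $M=M_0z_0^d$ lies in $z_0R(X_w)$, and
$$
R(X_w)[M^{-1}]=\C[t_0^{\pm1},t^{\pm1},p].
$$

\medskip\noindent{\it Step 2: coordinates transverse to $Y_1$.}
For $l\in I$, any $y\in U_-$ factors as $y'y_l(\chi)$, with $y'$ in the unipotent radical of the parabolic subgroup opposite to $P_l$. By \eqref{eq:sl2}, we then have $\dot s_l(a)y\in U_-\dot s_l(a-\chi)$. Moving all factors from $U_-$ to the left in this way gives
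$$
g_1\cdots g_\ell\in U_-\prod_{j\in J^+}\dot s_{i_j}(p'_j),
$$
where $p'_j-p_j$ is a polynomial in the variables of index greater than $j$. Rewrite the product as $\dot u(a)=\dot s_{j_1}(a_1)\cdots\dot s_{j_c}(a_c)$. The map $p'\mapsto a$ is an automorphism of $\C^c$, so it has constant Jacobian. Hence $(t,a)$ are coordinates on $\cU$, and the form \eqref{eq:form} is a nonzero constant multiple of
\begin{equation}\label{eq:forma}
\dlog(t_0,t)\wedge\frac{da_1\wedge\cdots\wedge da_c}{D(\dot u(a))}.
\end{equation}

The flag $\dot u(a)B\in BuB/B$ lies in $B_-u'B/B$ for some $u'\leq u$, and $u'=u$ exactly when $a=0$. So $Y_1\cap\cU=\{a=0\}$, and every stratum meeting $\cU$ has $Y_1$ in its closure. By Theorem \ref{thm:reduced}, each $Y_j$ is a union of strata. Since $Y_2,\ldots,Y_s$ do not contain $Y_1$, they miss $\cU$. It follows that
\begin{equation}\label{eq:local}
\fa\cdot R(X_w)[M^{-1}]\supseteq(a_1,\ldots,a_c)^r.
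\end{equation}

\medskip\noindent{\it Step 3: a second torus chart.}
The following coordinates are a seed of the kind studied in \cite{SW}. For $l\in I$ and $g\in G$, we have
$$
D_l(g\,\dot s_l(a))=aD_l(g)+D_l(g\dot s_l),\qquad D_l(\dot s_l(a)\,g)=aD_l(g)+D_l(\dot s_lg),
$$
and neither multiplication changes $D_{l'}$ for $l'\neq l$. Assemble $\dot u(a)$ one factor at a time. Start with the factor in position $k$, attach those in positions $k+1$ and $k-1$, and then attach the others on the right or on the left. If the $m$-th factor attached has letter $l$, let $\tau_m$ be the value of $D_l$ just afterwards.

Then $\tau_m$ is the new variable times the previous value of $D_l$, plus a polynomial in the variables already used. That previous value is $1$ or an earlier $\tau_{m'}$. So each $a_j$ is a Laurent polynomial in $\tau_1,\ldots,\tau_c$. The Jacobian is triangular and the product telescopes, giving
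$$
\dlog\tau=\pm\frac{da_1\wedge\cdots\wedge da_c}{D(\dot u(a))}.
$$
By \eqref{eq:forma}, the form $\dlog(t_0,t,\tau)$ is proportional to the form $\dlog$ of the Marsh--Rietsch chart of $X_w$. Theorem \ref{thm:chart} and Lemma \ref{lem:change} now show that the restrictions $H(b)|_{X_w}$ are valuatively independent in $(t_0,t,\tau)$.

We compute the first three coordinates. The vector $F_iv_{\omega_i}$ is killed by $E_{i'}$ and has $\alpha_{i'}^\vee$-weight $1$. Hence
$$
\dot s_{i'}(a_k)\dot s_i(a_{k+1})v_{\omega_i}=a_{k+1}v_{\omega_i}+a_kF_iv_{\omega_i}+F_{i'}F_iv_{\omega_i},
$$
and we obtain
$$
\tau_1=a_k,\qquad\tau_2=a_{k+1},\qquad\tau_3=a_{k-1}a_{k+1}-a_k.
$$

\medskip\noindent{\it Step 4: the contradiction.}
By \eqref{eq:local}, for large $e$ some $h\in\fa$ restricts on $X_w$ to
$$
M^e\,a_{k-1}a_{k+1}a_k^{r-2}=M^e\tau_1^{r-1}+M^e\tau_1^{r-2}\tau_3,
$$
and both terms on the right lie in $R(X_w)$. They are distinct monomials. By Lemma \ref{lem:lead}(3), they are proportional to the restrictions of two distinct basis elements. Both of these occur in $h$, since the nonzero restrictions are linearly independent.

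As $\fa$ is based, it contains a basis element $H(b)$ that restricts to a nonzero multiple of $M^ea_k^{r-1}$. On $\cU$, this vanishes along $Y_1$ to order exactly $r-1$. Restricting to a smooth subvariety cannot lower the order of vanishing, so $H(b)\notin\I(Y_1)^{(r)}$. This is a contradiction. \qed

\section{Future directions}

\subsection{Ordinary powers}
The proof of necessity applies to any ideal between $\I(Y)^r$ and $\I(Y)^{(r)}$. So if $\I(Y)^r$ is based for some $r\geq2$, then $Y$ is an abelian projected Richardson variety. Example \ref{ex:ordinary} shows that the converse fails, and we do not know the correct condition. For determinantal ideals, both kinds of powers are described in \cite{DEP}.

\begin{problem}
Determine the $f$ for which all ordinary powers of $\I(\Pi_f)$ are based.
\end{problem}

\subsection{A statistic on tableaux}
The dual canonical basis of $\Gr(k,n)$ is indexed by rectangular semistandard tableaux. When $f$ avoids $321$, the order of vanishing along $\Pi_f$ is a statistic on these tableaux that determines the characters of all the symbolic powers. It is zero exactly on Lam's cyclic Demazure crystal, which is described explicitly in \cite{AGH}.

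\begin{problem}
Give a combinatorial formula for this statistic.
\end{problem}

\end{document}
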